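\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bifurcations of a driven intrinsic localized mode at arbitrary coupling:\\ stability is lost before the band edge is reached}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Both bifurcations of an autoresonant intrinsic localized mode are derived rigorously for the envelope equation of a weakly damped 1-D lattice, for every coupling strength and every pump amplitude $F$. The upper one is a fold with a soft phase mode. The lower one is a Hopf bifurcation, and it always occurs at a detuning larger than $(27F^2/2)^{1/3}$. This bound is sharp. The lower transition has been attributed to contact between the four-wave-mixing partner of the phase mode and the extended wave band. It is shown to occur strictly before such contact, and its critical mode is exponentially localized.
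\end{abstract}

\maketitle

A hard nonlinear oscillator that has locked to its driver follows a slow frequency sweep by adjusting its amplitude \cite{fajans}. This autoresonant (AR) state ends at a fold, where the driver can no longer make up the losses and a linear mode softens \cite{dykman}. A phase-locked soliton ends in the same way \cite{kaup}, but it also has an oscillatory instability at small detuning. For the driven nonlinear Schr\"odinger (NLS) equation this instability was traced numerically to a collision of two localized modes \cite{bs}, and it produces the breathing solitons of Kerr resonators \cite{murdoch}. Stability proofs for driven damped solitons are available near the undriven NLS limit \cite{bengel}.

In a lattice the corresponding excitation is the driven intrinsic localized mode (ILM). Such states can be constructed at weak coupling \cite{mackay} and have been followed numerically beyond it \cite{peschel}. Sato \emph{et al.} \cite{sato} measured the linear response of an AR-ILM in a cantilever array. They found a soft phase mode at the upper transition, and they placed the lower transition at the point where the four-wave-mixing partner of this mode meets the top of the band. Later experiments and simulations developed this picture and extended it to impurities \cite{sato2}. General theory predicts instability for a negative energy mode that lies inside a continuum, provided a golden rule coefficient does not vanish \cite{cpv}. None of these results proves that the lower transition occurs at a given coupling, bounds its position, or decides whether the band is actually reached.

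Here these three questions are answered for the standard envelope model, with no restriction on the coupling and no unverified spectral hypothesis. The argument has two main steps. The phase mode is shown to be stiffer than that of a single Duffing oscillator, whose frequency reaches the band edge at a known detuning. It is then shown that the phase mode itself cannot reach the band edge. Its frequency must therefore become complex first. Two lemmas are proved in the Supplemental Material at the end.

The rotating wave equation for one band of a uniformly driven lattice with hard on-site anharmonicity is
\begin{equation}
i\dot A_n+C\nabla^2A_n-\Delta A_n+|A_n|^2A_n+i\gamma A_n=F,\qquad n\in\mathbb Z,
\label{model}
\end{equation}
where $\nabla^2A_n=A_{n+1}-2A_n+A_{n-1}$. The band width is $4C$, the damping rate is $\gamma$, and the pump lies a distance $\Delta$ above the linear band. Put $A=\sqrt\Delta\,\psi$, measure time in units of $1/\Delta$, and define
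\[
c=C/\Delta,\qquad h=F/\Delta^{3/2},\qquad g=\gamma/\Delta .
\]
The AR-ILM is the steady state continued from $\psi_n\approx\delta_{n0}$ at small $c$ and $h$. Perturbations belong to $\ell^2$. Unless stated otherwise they are symmetric under $n\to-n$. This invariant class is the one excited by a uniform probe; Ref.~\cite{sato} calls its displacement patterns odd.

Without damping the real steady states obey
\begin{equation}
c\nabla^2\psi=f(\psi),\qquad f(\psi)=\psi-\psi^3+h=(\psi+a)(b-\psi)(\psi+b-a).
\label{steady}
\end{equation}
Here $-a$ and $b$ are the small and large amplitude states of a single oscillator. Both $a$ and $b$ increase with $h$, and $a^2-ab+b^2=1$, $h=ab(b-a)$. The linear frequencies about these states, measured from the pump, are
\[
\omega_T=\sqrt{(1-a^2)(1-3a^2)},\qquad \omega_D=\sqrt{(b^2-1)(3b^2-1)} .
\]
The first locates the top of the band of the driven lattice. The second is the phase mode frequency of a single Duffing oscillator. They satisfy
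\begin{equation}
\omega_T^2-\omega_D^2=(b^2-a^2)(1-3ab),\qquad h^2=(ab)^2(1-ab),
\label{gap}
\end{equation}
so they coincide at $ab=1/3$, that is, at
\[
\Delta_*=(27F^2/2)^{1/3}.
\]
Only $\Delta\ge\Delta_*$ will be needed. In this range $b>1$ and $a<1/3$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix any $C>0$ and $F>0$. For all sufficiently small $\gamma>0$ there are detunings $\Delta_-<\Delta_+$ such that the AR-ILM exists on $[\Delta_*,\Delta_+]$ and has the following properties.}

(a) \emph{No symmetric mode grows for $\Delta_-\le\Delta\le\Delta_+$. Except at finitely many of these detunings, small symmetric perturbations decay exponentially.}

(b) \emph{The point $\Delta_+=F^2/\gamma^2+2C+O(\gamma)$ is a fold. The product of the two eigenvalues of the phase mode vanishes there as $(\Delta_+-\Delta)^{1/2}$.}

(c) \emph{At $\Delta_-$ one simple pair of eigenvalues crosses the imaginary axis, at $\pm i\omega_H$, and time-periodic (breathing) ILMs bifurcate. The inequalities}
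\begin{equation}
\Delta_->(27F^2/2)^{1/3},\qquad \omega_D<\omega_H<\omega_T
\label{main}
\end{equation}
\emph{hold with margins independent of $\gamma$. The critical mode is exponentially localized, and its two sidebands have equal total intensity.}

(d) \emph{The first bound in Eq.~(\ref{main}) is sharp. As $C\to0$ at fixed $F$, every limit point of $\Delta_-$ for $\gamma\to0$ equals $\Delta_*+\chi C+O(C^2)$, where $\chi\approx1.02$ is given by Eq.~(\ref{chi}).}
\medskip

The real and imaginary parts of a small perturbation form a vector $X$ that obeys $\dot X=(JH-g)X$. Here $J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$, and $H$ is the real symmetric Hessian of the energy at the steady state. Modes vary as $e^{-i\omega t-gt}$ with $\omega$ in the spectrum of $iJH$, so a mode grows when ${\rm Im}\,\omega>g$. For $\gamma=0$,
\[
H={\rm diag}(L_+,L_-),\qquad L_+=-c\nabla^2+1-3\psi^2,\qquad L_-=-c\nabla^2+1-\psi^2 .
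\]
With $X=(P,iQ)$ the mode equation is then
\begin{equation}
K(\omega)\binom PQ=0,\qquad K(\omega)=\begin{pmatrix}L_+&\omega\\ \omega&L_-\end{pmatrix}.
\label{K}
\end{equation}
The combinations $(P\pm Q)/2$ are the two sidebands, a mode and its four-wave-mixing partner. For $0\le\omega<\omega_T$ the essential spectrum of $K(\omega)$ is strictly positive.

Consider first the upper transition. It occurs at large $\Delta$, where the familiar phase-locking reduction \cite{kaup,bengel} applies. Write $\psi=e^{-i\vartheta}u$ with $u_0$ real, so that
\[
c\nabla^2u-u+|u|^2u+igu=he^{i\vartheta}.
\]
Let $u$ range over constants plus $\ell^2$ sequences. At $c=h=g=0$ and $u_n=\delta_{n0}$ the derivative with respect to $(u,g)$ is invertible. Hence $u$ and $g$ are analytic functions of $(c,h\cos\vartheta,h\sin\vartheta)$. Complex conjugation shows that $g$ is odd in the last variable. To first order in $h$ the imaginary part of the equation gives $g\sum u_n^2=h\sin\vartheta\sum u_n$, with the undriven profile $u_0=1+c$, $u_{\pm1}=c$ up to $O(c^2)$. Thus
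\begin{equation}
g=hS(\vartheta),\qquad S(\vartheta)=\bigl[1+c+O(c^2+h)\bigr]\sin\vartheta ,
\label{lock}
\end{equation}
where $S$ is analytic in $\vartheta$ and $\Delta^{-1/2}$.

Fix a large $\Delta_1$, independent of $\gamma$. For $\Delta\ge\Delta_1$ the function $S$ has $S'>0$ from $\vartheta=0$ up to a nondegenerate maximum at $\vartheta_m\approx\pi/2$, and $\Delta^{-1/2}S(\vartheta_m)$ has a negative derivative in $\Delta$. Equation~(\ref{lock}) reads $\gamma/F=\Delta^{-1/2}S(\vartheta)$. Its root $\vartheta<\vartheta_m$ therefore ends in a fold at the value $\Delta_+$ stated in (b), with $\vartheta_m-\vartheta\propto(\Delta_+-\Delta)^{1/2}$.

In this range $JH$ has two eigenvalues near zero, with spectral projection $\Pi$. These form the phase mode. The complementary spectral subspace is close to the sequences that vanish at $n=0$, on which $H\approx1$. The flow of $JH$ conserves this positive form, so the rest of the spectrum of $JH-g$ has real part $-g$. Differentiating the steady equation in $\vartheta$ at fixed $c$ and $h$ gives, in the frame of $u$,
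\[
(JH-g)v=hS'(\vartheta)\,u,\qquad v=\partial_\vartheta u-iu .
\]
The vectors $\Pi u\approx\delta_{n0}$ and $\Pi v\approx-i\delta_{n0}$ span the range of $\Pi$, and $(JH-g)\Pi u=-2\Pi v+o(1)$ as $\Delta\to\infty$. The two phase mode eigenvalues of $JH-g$ thus have product $[2+o(1)]hS'(\vartheta)$. Their sum is $-2g$, because the eigenvalues of $JH$ occur in opposite pairs. This proves (b), and it proves (a) for $\Delta\ge\Delta_1$.

The lower transition lies outside this perturbative range. Set $\gamma=0$ for the moment. Call a symmetric solution of Eq.~(\ref{steady}) a \emph{hump} if it decreases strictly for $n\ge0$ and tends to $-a$. The convergence is then exponential.

\medskip
\noindent\textbf{Lemma 1.} \emph{The undamped AR-ILM continues analytically, as a hump, to all $\Delta\ge\Delta_*$. On symmetric sequences $L_+$ and $L_-$ are invertible, and each has exactly one negative eigenvalue. On antisymmetric sequences $L_-\ge a^3/2$.}
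\medskip

The comparison with the Duffing oscillator holds for any hump. Put $\phi=\psi+a>0$ and $W=\psi^2-a^2$. Equation~(\ref{steady}) gives
\begin{equation}
L_-\phi=-aW=-a(\psi-a)\phi,\qquad
\sum\phi^2(b-\psi)=c\sum\frac{\phi}{\phi+b-2a}\,\nabla^2\phi<0 .
\label{phi}
\end{equation}
The inequality follows on summing by parts, since $\phi/(\phi+b-2a)$ increases with $\phi$. With weight $\phi^2$, the mean of $\psi$ therefore exceeds $b$ and the mean of $\psi^2$ exceeds $b^2$. Since $a(b-a)=b^2-1$,
\begin{equation}
\langle\phi,L_-\phi\rangle<-(b^2-1)\|\phi\|^2,\qquad
\langle\phi,L_+\phi\rangle<-(3b^2-1)\|\phi\|^2 .
\label{duff}
\end{equation}
Consequently, for $0\le\omega\le\omega_D$, the operator $K(\omega)$ is negative definite on the plane spanned by $(\phi,0)$ and $(0,\phi)$. The second lemma provides the barrier at the band edge.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $\Delta\ge\Delta_*$ and $0<\omega\le\omega_T$. Suppose that $K(\omega)$ is not negative definite on any plane of symmetric sequences. Then its symmetric kernel in $\ell^2$ has dimension at most one, and this kernel is trivial if $\omega=\omega_T$.}
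\medskip

To follow the phase mode, call an eigenvalue $\omega$ of $iJH$ \emph{marked} if ${\rm Im}\,\omega\ge0$ and it has an eigenvector with $\langle X,HX\rangle\le0$. By Lemma 1, $H$ is invertible and its negative subspace has dimension two. The same holds for nearby Hessians. Pontryagin's theory of self-adjoint operators for the indefinite form $\langle\cdot,H\cdot\rangle$ then supplies the following facts \cite{pont}. A marked eigenvalue exists. The nonreal spectrum consists of isolated eigenvalues in conjugate pairs, and the form vanishes on the span of the generalized eigenvectors with ${\rm Im}\,\omega>0$. Eigenvectors of distinct marked eigenvalues are orthogonal for the form. A subspace on which the form is nonpositive has dimension at most two.

Two consequences will be used.

(i) If $\omega$ is marked, so is $-\bar\omega$, because $H$ is real. If ${\rm Re}\,\omega\ne0$ there are no other marked eigenvalues. If also ${\rm Im}\,\omega>0$, then $\omega$ is algebraically simple.

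(ii) If $H_k\to H$ in norm, any limit of marked eigenvalues is marked. Indeed, $H$ is a strictly positive operator minus one of finite rank. A weak limit of the corresponding unit eigenvectors is therefore nonzero and has $\langle X,HX\rangle\le0$.

Let $I=[\Delta_u,\Delta_1]$ be the largest interval in $[\Delta_*,\Delta_1]$ that ends at $\Delta_1$ and on which all undamped frequencies are real. It is closed because nonreal eigenvalues persist under perturbation. By (i) and (ii), the marked eigenvalues on $I$ are $\pm\omega_{\rm ph}$, where $\omega_{\rm ph}(\Delta)$ is positive and continuous. The claim is that throughout $I$
\begin{equation}
\omega_{\rm ph}<\omega_T\quad\text{and}\quad K(\omega_{\rm ph})\text{ has exactly one negative eigenvalue.}
\label{claim}
\end{equation}

At $\Delta_1$ the frequency $\omega_{\rm ph}$ is the small one found above. There $K$ is close to ${\rm diag}(-2,0)$ at $n=0$ and to the identity elsewhere. Its only eigenvalue near zero vanishes, so Eq.~(\ref{claim}) holds. Wherever Eq.~(\ref{claim}) holds, zero is a simple isolated eigenvalue of $K(\omega_{\rm ph})$ by Lemma 2. Zero remains an eigenvalue at neighboring points of $I$, so the number of negative eigenvalues cannot change. The property is thus open in $I$. At a limit point one has $\omega_{\rm ph}\le\omega_T$, there is no negative plane, and Eq.~(\ref{duff}) supplies one negative direction. Lemma 2 excludes $\omega_{\rm ph}=\omega_T$. The property is therefore also closed, which proves the claim.

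Equations~(\ref{duff}) and (\ref{claim}) now give
\begin{equation}
\omega_D<\omega_{\rm ph}<\omega_T\qquad\text{on } I .
\label{squeeze}
\end{equation}
This is impossible at $\Delta_*$, where $\omega_D=\omega_T$. Hence $\Delta_u>\Delta_*$, and nonreal frequencies occur at detunings $\Delta_2<\Delta_u$ arbitrarily close to $\Delta_u$.

Damping can now be restored. By Lemma 1 the ILM persists on $[\Delta_*,\Delta_1]$, analytically in $\Delta$, and $H$ changes by $O(\gamma)$. By local uniqueness it joins the branch of Eq.~(\ref{lock}) at $\Delta_1$. Fix $\Delta_2\in(\Delta_*,\Delta_u)$ as above and sufficiently close to $\Delta_u$. By (ii), Eq.~(\ref{squeeze}) and compactness, there is a $\delta>0$ such that every marked eigenvalue satisfies
\begin{equation}
\omega_D+\delta<|{\rm Re}\,\omega|<\omega_T-\delta
\label{margin}
\end{equation}
for all $\Delta\in[\Delta_2,\Delta_1]$ and all small $\gamma$.

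The growth rate $r(\Delta)=\max{\rm Im}\,\omega-g$ is continuous. For small $\gamma$ it is positive at $\Delta_2$ and negative at $\Delta_1$. At a zero of $r$ one has ${\rm Im}\,\omega=g>0$. By (i) and Eq.~(\ref{margin}), this happens for a single simple pair $\omega,-\bar\omega$. So $r$ is analytic near each of its zeros, and the set of accumulation points of zeros is both open and closed. That set does not contain $\Delta_1$ and is therefore empty. Define $\Delta_-=\sup\{\Delta\le\Delta_1:r(\Delta)>0\}$. Then $r$ changes sign at $\Delta_->\Delta_2$, which proves (a) and Eq.~(\ref{main}).

By Eq.~(\ref{margin}) the critical eigenvalue stays a fixed distance from the essential spectrum, so its eigenvector decays exponentially in $|n|$. In the identity $\langle X,HX\rangle=\omega\langle X,iJX\rangle$ both brackets are real and $\omega$ is not. Hence $\langle X,iJX\rangle=0$, and this quantity is proportional to the difference of the two sideband intensities.

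The remaining spectrum of $JH-g$ at $\Delta_-$ has real part at most $-g$, so there is a two-dimensional center manifold \cite{haragus}. Its return map multiplies a small radius by a continuous factor, which tends to $\exp(2\pi r/|{\rm Re}\,\omega|)$ as the radius tends to zero. Since $r$ changes sign, every small radius has a detuning near $\Delta_-$ at which this factor equals one. The resulting closed orbits are the breathing ILMs, and (c) is proved.

It remains to locate the transition at weak coupling. Let $\Delta'$ be a limit point of $\Delta_-$ as $\gamma\to0$. It belongs to $I$, because $\Delta_2$ may be taken arbitrarily close to $\Delta_u$. Since $\omega_{\rm ph}$ is an isolated eigenvalue of finite multiplicity, a subsequence of the critical eigenvectors converges in norm. The phase mode at $\Delta'$ therefore has $\langle P,Q\rangle=0$, with $P$ and $Q$ real. By Eq.~(\ref{K}), the form of every $K(\omega)$ vanishes on the plane spanned by $(P,0)$ and $(0,Q)$. If $\kappa(\omega)$ denotes the second min-max value of $K(\omega)$, then $\kappa\le0$, while $\kappa(\omega_{\rm ph})=0$ by Eq.~(\ref{claim}). Thus at any coupling
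\begin{equation}
\max_{\omega_D\le\omega\le\omega_T}\kappa(\omega)=0\qquad\text{at }\Delta=\Delta' .
\label{crit}
\end{equation}

For small $c$, uniformly in $\Delta\ge\Delta_*$, the implicit function theorem gives
\[
\psi_0=b+\frac{2c(a+b)}{3b^2-1},\qquad \psi_{\pm1}=-a+\frac{c(a+b)}{1-3a^2},\qquad \psi_n=-a\quad(|n|\ge2),
\]
up to $O(c^2)$. At $c=0$ the value of $\kappa$ midway between $\omega_D$ and $\omega_T$ is at least a constant times $\omega_T-\omega_D$. Equation~(\ref{crit}) therefore forces $\omega_T-\omega_D=O(c)$. So $K$ is within $O(c)$ of its value at $c=0$, $\Delta=\Delta_*$ and $\omega=\omega_*=\sqrt{2/3}$, where $a^2,b^2=2/3\mp1/\sqrt3$. That operator has one negative eigenvalue and one null vector per site:
\[
\frac{(\sqrt{b^2-1},\,\sqrt{3b^2-1})}{\sqrt{2\omega_*}}\quad(n=0),\qquad
\frac{(\sqrt{1-a^2},\,-\sqrt{1-3a^2})}{\sqrt{2\omega_*}}\quad(n\ne0).
\]
Up to $O(c^2)$ the spectrum near zero is governed by the matrix of $K$ in these vectors. With $\lambda=c/\omega_*$ and $\nu=2/\sqrt3-1/3$, its entries for $n\ge1$ are
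\begin{gather*}
K_{00}=\omega-\omega_D-\Bigl(\frac{10}3-\frac4{\sqrt3}\Bigr)\lambda,\qquad K_{01}=\frac{\sqrt2}{3}\lambda,\\
K_{nn}=\omega_T-\omega+2\nu\lambda+2\lambda\delta_{n1},\qquad K_{n,n+1}=-\nu\lambda ,
\end{gather*}
together with their mirror images.

Write $\omega_T-\omega=\nu\lambda(1-z)^2/z$ with $0<z\le1$, and eliminate the two half chains. The matrix is nonnegative exactly when $\omega_T-\omega_D\ge\lambda E(z)$, where
\[
E(z)=\frac{10}3-\frac4{\sqrt3}+\nu\frac{(1-z)^2}{z}+\frac{4z}{9(\nu+2z)} .
\]
The $O(c^2)$ error can be bounded above and below by shifts of $\omega_T$ and $\omega_D$ of the same order. Equation~(\ref{crit}) thus gives $\omega_T-\omega_D=\lambda\min E+O(c^2)$. Expanding Eq.~(\ref{gap}) gives $\omega_T-\omega_D=2(\Delta'-\Delta_*)/(\sqrt3\,\omega_*\Delta_*)+O(c^2)$. This proves (d), with
\begin{equation}
\chi=\frac{\sqrt3}{2}\min_{0<z\le1}E(z)\approx1.02 .
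\label{chi}
\end{equation}
The minimum is at the root of $z^{-2}=1+4/[9(\nu+2z)^2]$, which is $z\approx0.972$. For a very narrow ILM the critical mode therefore has a decay length of about 35 sites and lies about $2\times10^{-4}$ band widths from the edge. In an array of moderate length such a mode would be hard to tell from the top band mode.

Reference~\cite{sato} also reports that a local mode of the opposite symmetry crosses the partner of the phase mode without effect. On antisymmetric sequences the form of $L_+$ is the restriction of its symmetric form to sequences that vanish at $n=0$. By Lemma 1, $H$ then has at most one nonpositive direction in that class. This persists for small $\gamma$ on $[\Delta_*,\Delta_1]$, and for $\Delta\ge\Delta_1$ there is no such direction. A pair $\omega\ne-\bar\omega$ in the upper half plane would require two. Antisymmetric modes therefore have no oscillatory instability anywhere on $[\Delta_*,\Delta_+]$.

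In summary, the two transitions observed in Ref.~\cite{sato} occur in Eq.~(\ref{model}) for every coupling and every pump amplitude once the damping is weak. The lower one is a Hopf bifurcation of a localized mode inside the gap. Parts (b) and (c) combine to give $\Delta_-^3>\frac{27}{2}\gamma^2\Delta_+$, a relation that can be tested without calibrating the pump. The proof concerns the infinite envelope lattice rather than the di-element cantilever equations, and it gives no explicit limit on $\gamma$. It does not determine the stability of the breathing states, nor does it exclude a nonoscillatory lateral instability of a broad ILM. Within these limits the result applies to any system described by Eq.~(\ref{model}), including arrays of coupled Kerr cavities.

\bigskip
\begin{center}\textbf{Supplemental Material}\end{center}

Three elementary tools are used. The first is a \emph{sign rule}. Suppose that the terms of a series are positive up to some index and nonpositive afterwards, and that its sum is positive. Then the sum remains positive when the terms are multiplied by positive nonincreasing weights.

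The second is Green's identity. For $L=-c\nabla^2+U$ and decaying sequences $x,y$,
\begin{equation}
c(x_{n-1}y_n-x_ny_{n-1})=\sum_{j\ge n}\bigl[x_j(Ly)_j-y_j(Lx)_j\bigr].
\tag{S1}
\end{equation}

The third is the ground state substitution. If $x_n>0$ and $(Lx)_n=0$ for $n\ge1$, then for finitely supported $y$ with $y_0=0$,
\begin{equation}
\sum_{n\ge1}y_n(Ly)_n=c\frac{x_0}{x_1}y_1^2+c\sum_{n\ge1}x_nx_{n+1}\Bigl(\frac{y_{n+1}}{x_{n+1}}-\frac{y_n}{x_n}\Bigr)^2 .
\tag{S2}
\end{equation}

\medskip
\noindent\emph{Proof of Lemma 1.} Let $\psi$ be any hump with $a<1/3$. Put $d_n=\psi_{n-1}-\psi_n$, so that $d_n>0$ for $n\ge1$ and $d_0=-d_1$. Since $f(\psi_0)=-2cd_1<0$, one has $\psi_0>b$. Taking differences in Eq.~(\ref{steady}) gives
\begin{equation}
c\nabla^2d_n=(1-\psi_{n-1}^2-\psi_{n-1}\psi_n-\psi_n^2)d_n,\qquad
(L_+d)_n=d_n^2(\psi_{n-1}+2\psi_n).
\tag{S3}
\end{equation}
At $n=1$ the first equation and $d_2>0$ imply
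\begin{equation}
\psi_0^2+\psi_0\psi_1+\psi_1^2-1<3c .
\tag{S4}
\end{equation}

Let $x$ be the decaying solution of $(L_+x)_n=0$, $n\ge1$, that is positive at large $n$. Define $\tau=-x_0/x_1$ and $s=(3\psi_0^2-1-2c)/c$. The key estimate is
\begin{equation}
x_n>0\ \ (n\ge1),\qquad \tau<1,\qquad\text{and}\qquad s<3-2\tau\ \text{ if }\tau\ge0 .
\tag{S5}
\end{equation}

To prove it, let $N\ge0$ be the last site with $\psi_N>1/\sqrt3$. Beyond $N$ one has $1-3\psi_n^2\ge0$, so $x$ is positive and strictly decreasing for $n\ge N$. If $N=0$, then $\tau<0$ and Eq.~(S5) holds. Otherwise put $k=N+1$ if $\psi_N\ge2a$, and $k=N$ if $\psi_N<2a$.

If $k=1$, then $0<\psi_1<2/3$, and Eq.~(S4) gives $c>(\psi_1+\psi_1^2)/3>3\psi_1^2-1$. Since $x_2<x_1$, it follows that $cx_0>(c+1-3\psi_1^2)x_1>0$. Again $\tau<0$.

Now let $k\ge2$. Either choice of $k$ gives $\psi_k<b$ and $2\psi_{k-1}+\psi_k>3a$. For $j\ge k$ one has $c(d_j-d_{j+1})=f(\psi_j)>0$. Hence $\sum_{j\ge k}d_j^2\le d_k\phi_{k-1}$, and
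\[
\sum_{j\ge k}d_j(\psi_{j-1}+2\psi_j)=\frac32(\psi_{k-1}^2-a^2)-\frac12\sum_{j\ge k}d_j^2
\ge\frac{\phi_{k-1}}2\,(2\psi_{k-1}+\psi_k-3a)>0 .
\]
Apply the sign rule with weights $x_jd_j$. By Eqs.~(S1) and (S3), the Wronskian $w_n=x_{n-1}d_n-x_nd_{n-1}$ is positive at $n=k$. If $2\le n\le k$ and $x_n,w_n>0$, then $x_{n-1}>0$. Since $\psi_{n-1}>0$, Eq.~(S1) then gives $w_{n-1}>w_n$. By induction, $x_n>0$ for $n\ge1$ and $w_2>0$. Because $w_1=d_1(x_0+x_1)$, the last step of this induction yields
\[
c(1-\tau)>d_1(\psi_0+2\psi_1)>0 .
\]
Together with Eq.~(S4) this gives $3\psi_0^2-1<3c+d_1(2\psi_0+\psi_1)<3c+2c(1-\tau)$, and Eq.~(S5) is proved.

A symmetric null vector of $L_+$ must be a multiple of $x_{|n|}$, and its equation at $n=0$ reads $s\tau=2$. For $\tau\ge0$ this is impossible, since $s\tau\le\tau(3-2\tau)\le9/8$. For $\tau<0$ the null vector would be positive. That would imply $L_+\ge0$, contrary to Eq.~(\ref{duff}). The essential spectrum of $L_+$ is positive, so $L_+$ is invertible on symmetric sequences at every hump.

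Next consider the continuation in $\Delta$. Where $\phi$ is small it obeys $c\nabla^2\phi=(1-3a^2+3a\phi-\phi^2)\phi$ with a positive coefficient. By the maximum principle, a small tail that follows a positive value is positive, strictly decreasing and exponentially decaying. Thus the one-site state is a hump at large $\Delta$. For the same reason, the local continuation of a hump given by the implicit function theorem is again a hump.

Now take humps whose detunings converge in $[\Delta_*,\infty)$. They are uniformly bounded, because $-f(\psi_0)\le2c(\psi_0+a)$. If $\psi_M\ge1$ with $M\ge2$, Eq.~(S3) gives $-c\nabla^2d\ge2d$ on the sites $2,\dots,M$, with $d>0$. The lowest Dirichlet eigenvalue on these sites then satisfies $4c\sin^2(\pi/2M)\ge2$, which bounds $M$. A pointwise limit of the humps is therefore nonincreasing, has $\psi_0\ge b$, and tends to the only root of $f$ in $[-a,1)$, namely $-a$. The tails are uniformly exponential, so $\phi$ converges in $\ell^2$. If some $d_n$ with $n\ge1$ vanished in the limit, Eq.~(S3) would force all of them to vanish. The limit is thus a hump, and the branch extends to $\Delta_*$.

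Along the branch $L_+$ stays invertible, so it keeps the single negative eigenvalue that it has at large $\Delta$. Since $L_-\ge L_+$, the second min-max value of $L_-$ is positive. The first is negative by Eq.~(\ref{duff}).

It remains to treat antisymmetric sequences. The operator $L_0=L_-+a(\psi-a)$ annihilates $\phi$, by Eq.~(\ref{phi}). For $y_0=0$, Eq.~(S2) bounds the half-line forms of $L_0$ and $L_+$ from below by $cy_1^2$ and $-cy_1^2$, respectively. Hence $L_0+L_+\ge0$ on antisymmetric sequences, and there
\[
L_-=\tfrac12(L_0+L_+)+\psi^2-\tfrac12a\psi+\tfrac12a^2\ \ge\ \tfrac7{16}a^2\ \ge\ \tfrac12a^3 .\qquad\square
\]

\medskip
\noindent\emph{Proof of Lemma 2.} Equation~(\ref{K}) is the recurrence
\begin{equation}
c\nabla^2P=(1-3a^2-3W)P+\omega Q,\qquad c\nabla^2Q=(1-a^2-W)Q+\omega P .
\tag{S6}
\end{equation}
Its coefficient matrix at infinity has eigenvalues $0\le e_1<e_2$. One has $e_1=0$ only at $\omega=\omega_T$, and the eigenvector of $e_2$ has positive components. Define $0<z_2<z_1\le1$ by $c(z_i+z_i^{-1}-2)=e_i$. Since $W$ decays exponentially, there is a basis of solutions that behave as $z_2^{\pm n}$ and $z_1^{\pm n}$ for $n\to+\infty$ \cite{elaydi}. When $z_1=1$ the second pair is replaced by $1$ and $n$.

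If either conclusion of the lemma fails, the fastest decaying solution $(P,Q)\sim z_2^n$ is symmetric. Assume this, and normalize it so that $P_n,Q_n>0$ at large $n$. A contradiction follows in four steps. The first adapts the idea of propagating positivity inward from infinity, which was used for undriven continuum solitons in Ref.~\cite{cgp}. Positivity alone is not enough here, because $L_-$ has a negative eigenvalue and $W$ changes sign.

\medskip
\emph{Step 1: $P$ and $Q$ are positive everywhere.} Let $x^-$ be the decaying solution of $(L_-x^-)_n=0$, $n\ge1$, that is positive at large $n$. It is positive for all $n\ge0$. Otherwise its part beyond the last nonpositive value would be a test sequence violating the antisymmetric bound of Lemma 1. Equation~(S1) gives, for $n\ge1$,
\[
c(P_{n-1}x_n-P_nx_{n-1})=\omega\sum_{j\ge n}x_jQ_j,\qquad
c(Q_{n-1}x^-_n-Q_nx^-_{n-1})=\omega\sum_{j\ge n}x^-_jP_j .
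\]
Downward induction shows that $P_n,Q_n>0$ for $n\ge1$. With $\epsilon=\omega/c$ it also shows that
\[
P_0\ge-\tau P_1+\epsilon Q_1,\qquad Q_0\ge\epsilon P_1>0 .
\]

Suppose that $P_0=-p\le0$. Then $\tau P_1\ge p+\epsilon Q_1$, so $0<\tau<1$, $s<3-2\tau$ and $Q_0\ge\epsilon p/\tau$. The equations at $n=0$ are
\[
2P_1=sp+\epsilon Q_0,\qquad 2Q_1+\epsilon p=\Bigl(\frac{4-s}3+\frac2{3c}\Bigr)Q_0 .
\]
Since $2-s\tau\ge\tau+2(1-\tau)^2\ge\tau$, the first equation gives $\tau Q_0\ge2Q_1+\tau p/\epsilon$. In the second, $(4-s)/3>\tau$, and $1/c>\epsilon$ because $\omega<1$. Therefore
\[
\epsilon p>\frac{\tau p}{\epsilon}+\frac{2\epsilon^2p}{3\tau}.
\]
This requires $p>0$ and, with $\rho=\epsilon/\tau$, it implies $1>\rho^{-2}+2\rho/3$. The right side is at least $3^{1/3}$ by the inequality of arithmetic and geometric means. Hence $P_0>0$.

\medskip
\emph{Step 2: with $\mu=PQ$, one has $\sum\mu W>0$.} For $n\ge0$ the sequence $W_n$ is positive up to some site and nonpositive afterwards. Let $k\ge0$ be the smallest index such that both $P$ and $Q$ are nonincreasing for $n\ge k$.

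If $k=0$, summing the first of Eqs.~(S6) over the lattice gives $\sum WP>0$. The sign rule with weights $Q_n$ then proves the claim. If $k\ge1$, then $P_{k-1}<P_k$ or $Q_{k-1}<Q_k$. Summing the corresponding equation over $n\ge k$ gives $\sum_{n\ge k}WP>0$ or $\sum_{n\ge k}WQ>0$. The sign rule, with the other component as weight, gives $\sum_{n\ge k}\mu W>0$. In particular $W_k>0$, so the sites $|n|<k$ also contribute positively.

\medskip
\emph{Step 3: a second solution gives two vanishing sums.} Let $Y=(\alpha P,\beta Q)$ be the symmetric solution of Eq.~(S6) with $\alpha_0=0$ and $\beta_0=1$. It need not decay. The Wronskian of two solutions is constant, and for two symmetric solutions it is zero. So $Y$ has no $z_2^{-n}$ component, and its products with $P$ and $Q$ decay exponentially.

Put $\theta=\alpha-\beta$. Substitution in Eq.~(S6) and summation from the center give
\begin{equation}
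j_n:=cP_nP_{n+1}(\alpha_{n+1}-\alpha_n)=-cQ_nQ_{n+1}(\beta_{n+1}-\beta_n)=-\frac\omega2\sum_{|i|\le n}\mu_i\theta_i
\tag{S7}
\end{equation}
for $n\ge0$. Thus $\theta_{n+1}-\theta_n=R_nj_n$, where $cR_n=1/(P_nP_{n+1})+1/(Q_nQ_{n+1})>0$. Since $j_n\to0$, one has $\sum\mu\theta=0$.

Now pair $L_+Y_1=-\omega Y_2$ with $Q$, pair $L_-Q=-\omega P$ with $Y_1$, and subtract. Do the same with the equations for $P$ and $Y_2$. The results are
\[
2\sum\psi^2QY_1=\omega\sum(QY_2-PY_1)=2\sum\psi^2PY_2 .
\]
Hence $\sum\mu\psi^2\theta=0$, and so
\begin{equation}
\sum\mu\theta=\sum\mu W\theta=0 .
\tag{S8}
\end{equation}

\medskip
\emph{Step 4: $\theta$ increases strictly for $n\ge0$.} For bounded sequences $\tilde\alpha,\tilde\beta$, the form of $K$ on $(\tilde\alpha P,\tilde\beta Q)$ equals
\[
c\sum P_nP_{n+1}(\tilde\alpha_{n+1}-\tilde\alpha_n)^2+c\sum Q_nQ_{n+1}(\tilde\beta_{n+1}-\tilde\beta_n)^2-\omega\sum\mu(\tilde\alpha-\tilde\beta)^2 .
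\]
In particular it is negative on $(P,0)$.

By Eq.~(S7), $j_0>0$. Suppose that $M\ge1$ is the first index with $j_M\le0$. Let $\mu_{\rm in}$ and $\mu_{\rm out}$ be the sums of $\mu$ over $|n|\le M$ and $|n|>M$. Let $\bar\theta$ be the mean of $\theta$ over $|n|\le M$ with weight $\mu$. Then $\bar\theta\ge0$ by Eq.~(S7), and $\bar\theta<\theta_M$ because $\theta$ increases up to $M$. Summation by parts gives
\[
2\sum_{0\le n<M}R_nj_n^2-\omega\sum_{|n|\le M}\mu\theta^2=2\theta_Mj_M=-\omega\mu_{\rm in}\bar\theta\,\theta_M .
\]
Form $Z\in\ell^2$ from $Y$ by holding $\alpha$ and $\beta$ constant for $|n|\ge M$. For every real $\zeta$, the form of $K$ on $Z+\zeta(P,0)$ is
\[
-\omega\mu_{\rm in}\bigl[(\zeta+\bar\theta)^2+\bar\theta(\theta_M-\bar\theta)\bigr]-\omega\mu_{\rm out}(\zeta+\theta_M)^2<0 .
\]
This gives a negative plane, contrary to the hypothesis. So every $j_n$ with $n\ge0$ is positive, and $\theta$ increases strictly.

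\medskip
To finish, put $\overline W=\sum\mu W/\sum\mu$, which is positive by Step 2. Since $W$ decreases with $|n|$ wherever it is positive, $W-\overline W$ is positive for $|n|\le n_0$ and nonpositive beyond, for some $n_0\ge0$. It is negative at large $|n|$. Step 4 then gives
\[
\sum\mu\,(W-\overline W)(\theta-\theta_{n_0})<0 .
\]
By Eq.~(S8) and the definition of $\overline W$ the same sum is zero. This contradiction proves the lemma. $\square$

\end{document}
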